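# The negative index of a singular Weyl function: an explicit formula for Dirac operators and canonical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beigl, Eckhardt, Kostenko and Teschl computed the number of negative squares of the singular Weyl function for integrably perturbed radial Dirac operators. We treat arbitrary locally integrable potentials. We give a necessary and sufficient condition for this index to be finite, an explicit formula for it, and two-sided bounds for the spectral measure, all in terms of the zero-energy solutions. For radial operators with Coulomb terms and non-integrable perturbations we also obtain exact spectral asymptotics. The method extends to canonical systems, where it replaces the recursive condition (Δ) of Langer and Woracek by an integral test.

## 1. Introduction and results

### Setting

Let
$$\tau=J\frac{d}{dx}+Q(x),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
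where $Q$ is real, symmetric and locally integrable on $(a,b)$. Let $D$ be a self-adjoint realization with separated boundary conditions. We write $f\cdot g=f_1g_1+f_2g_2$, $|f|^2=f\cdot\bar f$ and $W(f,g)=f_1g_2-f_2g_1$, so that $W(f,g)'=\tau f\cdot g-f\cdot\tau g$. The symbol $\int_a$ denotes an integral near $a$, and $\sigma_1,\sigma_3$ are the Pauli matrices.

A *regular solution* is a function $\Phi(z,x)$, real entire in $z$, which for every $z$ is a nontrivial solution of $\tau y=zy$ lying in the domain of $D$ near $a$. We use two facts from [2, Section 2].

**(F1)** There is a real entire solution $\Theta$ with $W(\Theta,\Phi)=1$. The singular Weyl function $M$ is defined by requiring $\Psi=\Theta+M\Phi$ to lie in the domain near $b$. Stieltjes inversion of $M$ gives a measure $\rho$, independent of $\Theta$. The map $f\mapsto\hat f(\lambda)=\int_a^b\Phi(\lambda,x)\cdot f(x)\,dx$ is unitary onto $L^2(\rho)$.

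**(F2)** One can choose $\Theta$ so that $M\in\mathcal N_j^\infty$ for some $j\le k$ if and only if $\int(1+\lambda^2)^{-k-1}d\rho<\infty$. Here $\mathcal N^\infty_j$ consists of the generalized Nevanlinna functions with $j$ negative squares, no nonreal poles and no finite generalized pole of nonpositive type.

The least such $k\in\mathbb N_0$ is the *index* of $\Phi$. It is meaningful only under a growth restriction, because replacing $\Phi$ by $e^{z^2}\Phi$ reduces every finite index to zero. We call $\Phi$ *tempered* if it has order less than two in $z$ and finite index.

### Previous results

For $Q=\kappa\sigma_1/x+P$ with $P$ integrable near $0$, $\kappa>\frac12$ and $\kappa+\frac12\notin\mathbb N$, Beigl, Eckhardt, Kostenko and Teschl [1] proved that the index is $\lfloor\kappa+\frac12\rfloor$. Eckhardt, Kostenko and Teschl [3] then found the high-energy asymptotics of $M$ and $\rho$ for integrably perturbed radial operators.

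The most general result I know is due to Langer and Woracek [6]. For canonical systems, which include Dirac operators, they identify the index with a number $\Delta(H)$ defined by a recursion. They note that their condition (Δ) is "of recursive nature and not accessible by simple computation". Simpler criteria, still recursive, exist for diagonal systems [10] and Sturm–Liouville operators [8].

Explicit estimates are known at limit circle endpoints, where the index is zero [5, 9]. They are also known for strings, which correspond to diagonal systems, by work of Kotani [4]. The results below need neither restriction.

### New results

Let $u$ be a nontrivial real solution of $\tau u=0$ in the domain of $D$ near $a$, and let $v$ be a real solution with $W(v,u)=1$. Put $m(x)=\int_a^x|u|^2$ and
$$\ell(x)^2=\min_{t\in\mathbb R}\int_a^x m\,|v-tu|^2=\int_a^x m|v|^2-\frac{2}{m(x)^2}\Big(\int_a^x m\,u\cdot v\Big)^2. \tag{1}$$
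We set $\ell\equiv\infty$ if $\int_a m|v|^2=\infty$. Otherwise $\ell$ is positive, continuous and nondecreasing, and $\ell(a+)=0$. Define
$$R(r)=\rho([-r,r]),\qquad N(r)=\inf\{1/m(x):\ \ell(x)\le 1/r\}.$$

**Theorem 1.** *A tempered solution exists if and only if $u$ exists and*
$$\ell(x)=O\big(m(x)^\delta\big)\quad(x\to a)\qquad\text{for some }\delta>0. \tag{2}$$
*It is then unique up to a constant factor and has exponential type. Normalize it by $\Phi(0,\cdot)=u$. Then, for all large $r$,*
$$R(r)\le 8\int_0^\infty N(10yr)e^{-y}dy,\qquad N(r)\le 18\int_0^\infty R(4yr)e^{-y}dy. \tag{3}$$
*Moreover:*

*(a) For every real $p>0$,*
$$\int\frac{d\rho(\lambda)}{(1+|\lambda|)^{p}}<\infty\iff\int_a\ell^{\,p}\,\frac{dm}{m^2}<\infty .$$

*(b) The index equals*
$$\min\Big\{k\in\mathbb N_0:\ \int_a \ell^{\,2k+2}\,\frac{dm}{m^2}<\infty\Big\}. \tag{4}$$

*(c) If one of $R,N$ satisfies $f(2r)=O(f(r))$, then $R(r)\asymp N(r)$ as $r\to\infty$.*

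The next theorem contains the index theorem of [1] without the exclusion of half-integers. It extends that theorem, and the asymptotics of $\rho$ from [3], to Coulomb terms and non-integrable perturbations.

**Theorem 2.** *Let $a=0$ and $Q=K/x+P$, where*
$$K=\gamma I+\kappa\sigma_1+\mu\sigma_3,\qquad \kappa^2+\mu^2>\gamma^2,\qquad \lim_{x\to0}\int_x^{2x}\|P\|=0 .$$
*Put $s=\sqrt{\kappa^2+\mu^2-\gamma^2}$. Up to a factor there is exactly one nontrivial real solution of $\tau u=0$ with $u(0+)=0$, and $|u|$ is regularly varying at $0$ with index $s$. If $0$ is limit circle, impose the boundary condition satisfied by $u$. Then the tempered solution exists, $\Phi(z,x)=u(x)+O(x|u(x)|)$ as $x\to0$, and the following hold.*

*(a) The index is $\min\{k\in\mathbb N_0:\int_0x^{2k}|u|^{-2}dx<\infty\}$. It equals $\lfloor s+\frac12\rfloor$ if $s+\frac12\notin\mathbb N$ or if $P$ is integrable near $0$.*

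*(b) As $r\to\infty$,*
$$\rho(\pm[0,r])\sim\frac{4^s\,|\Gamma(s+1+i\gamma)|^2\,e^{\mp\pi\gamma}}{\pi(2s+1)\,\Gamma(2s+1)^2}\;\frac{r}{|u(1/r)|^2}.$$

Two examples show how the formula $\lfloor\kappa+\frac12\rfloor$ can fail beyond the setting of [1].

* Let $\kappa+\frac12=n\in\mathbb N$ and $Q=\big(\frac\kappa x-\frac{\beta}{x\log(1/x)}\big)\sigma_1$ near $0$. Then $|u|=x^\kappa\log^\beta(1/x)$. The index is $n-1$ for $\beta>\frac12$ and $n$ otherwise.
* Let $\kappa\ge\frac12$, $\beta\ne0$ and $Q=\kappa\sigma_1/x+\operatorname{diag}(\beta x^{-1-\theta},0)$ with $\theta>0$. Then $u=(0,x^\kappa)$ and $v=\big(x^{-\kappa},-\beta x^{-\kappa-\theta}/(2\kappa+\theta)\big)$. For $\theta<1$ we get $\ell\asymp x^{1-\theta}$, so $R(r)\asymp r^{(2\kappa+1)/(1-\theta)}$ and the index is $\lfloor(\kappa+\frac12)/(1-\theta)\rfloor$. For $\theta\ge1$ there is no tempered solution.

Finally, let $H=(h_{ij})\ge0$ be a real, locally integrable, almost everywhere nonzero Hamiltonian on $(a,b)$ whose trace is not integrable at either endpoint. Assume that $0<m(x):=\int_a^xh_{22}<\infty$ for all $x$. Fix $b_0\in(a,b)$ and put $X_0=(1,0)^T$, $X_k(x)=\int_{b_0}^xJHX_{k-1}$. Such an $H$ belongs to the Langer–Woracek class $\mathbb H$ if $\int_a mh_{11}<\infty$ and

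**(Δ)** for some $n$, the span of $X_0,\dots,X_n$ contains a nonzero element of $L^2(H|_{(a,b_0)})$.

The least such $n$ is $\Delta(H)$.

**Theorem 3.** *Define $\ell$ by (1), with $h_{11}$ and $h_{12}$ in place of $|v|^2$ and $u\cdot v$. Then $H\in\mathbb H$ if and only if (2) holds. In that case $\Delta(H)$ is given by (4), and the spectral measure of $H$ satisfies (3) and parts (a) and (c) of Theorem 1.*

## 2. Two inequalities for the spectral measure

In Sections 2 and 3, $\Phi$ is any regular solution of order less than two, and $u=\Phi(0,\cdot)$. Write $\Phi=Au+Bv$, so that $A=W(v,\Phi)$ and $B=W(\Phi,u)$. With primes denoting $x$-derivatives,
$$A'=-z\,v\cdot\Phi,\qquad B'=z\,u\cdot\Phi. \tag{5}$$
Fix $x$ and suppress it in the notation. The Lagrange identity reads
$$(z-w)\int_a^x\Phi(z)\cdot\Phi(w)=B(z)A(w)-A(z)B(w). \tag{6}$$

Taking $w=\bar z$ shows that $\operatorname{Im}(B\bar A)>0$ in the upper half-plane, so $B$ has only real zeros. It also shows that $\Phi(iy)$ is bounded in $L^2(a,x)$ as $y\to0$, and hence converges weakly to $u$. By (6) with $w=0$, the entire function $F(z)=B(z)/(zm)$ therefore satisfies $F(0)=1$. Hadamard's theorem gives
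$$F(z)=e^{\alpha z}\prod_nE(z/\lambda_n),\qquad E(y)=(1-y)e^y,$$
with $\alpha$ real. Put
$$T=\sum_n\lambda_n^{-2},\qquad L=|\alpha|+\sqrt T .$$

The function $F$ has zeros of both signs. To see this, let $\vartheta(\lambda,x)$ be the continuous argument of $A+iB$ for real $\lambda$, with $\vartheta(0,x)=0$. It is nondecreasing in $\lambda$ by (6), and (5) gives
$$\vartheta'=\lambda\,|u\cos\vartheta+v\sin\vartheta|^2 .$$
Since $u$ and $v$ are pointwise independent, integration over an interval $[x',x]$ gives $\vartheta(\lambda,x)\to\pm\infty$ as $\lambda\to\pm\infty$.

**Lemma 4.** *For every $x$,*
$$\frac1e\,R\Big(\frac1{2L}\Big)\le\frac1m\le 9\int e^{-L|\lambda|/4}\,d\rho(\lambda).$$

*Proof.* For a zero $\zeta$ of $B$, put $f_\zeta=1_{(a,x)}\Phi(\zeta)/A(\zeta,x)$. By (6), $\hat f_\zeta(\lambda)=B(\lambda)/(\lambda-\zeta)$. In particular $\hat f_0=mF$. By (F1) and (6),
$$\int\hat f_0^{\,2}\,d\rho=m,\qquad\int\hat f_0\hat f_\zeta\,d\rho=0\quad(\zeta\ne0). \tag{7}$$

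We have $\log E(y)\ge-y^2$ for $|y|\le\frac12$. So for $|\lambda|\le1/(2L)$,
$$\log F(\lambda)\ge-|\alpha\lambda|-T\lambda^2\ge-\tfrac12 .$$
Since $\int F^2d\rho=1/m$, the first inequality follows.

For the second we use a minorant in the style of the Chebyshev–Markov–Stieltjes inequalities. Assume $\alpha\ge0$; the other case follows by reflecting $\lambda$. Let $-\nu$ be the largest negative zero of $F$, and put
$$G(\lambda)=F(\lambda)^2\,\frac{1-L\lambda}{1+\lambda/\nu}=\frac{\hat f_0^{\,2}-(1+L\nu)\hat f_0\hat f_{-\nu}}{m^2}. \tag{8}$$
By (7), $\int G\,d\rho=1/m$. It suffices to show that $G(\lambda)\le9e^{-L|\lambda|/4}$.

Outside $(-\nu,1/L)$ we have $G\le0$. Inside this interval $\lambda/\lambda_n<1$ for all $n$, so $0<E(\lambda/\lambda_n)\le1$.

For $0\le\lambda<1/L$ this gives $G\le e^{2L\lambda}(1-L\lambda)\le e$, which is enough.

Now let $-\nu<\lambda\le0$. Removing one linear factor from the product gives
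$$\frac{F(\lambda)}{1+\lambda/\nu}\le e^{\alpha\lambda-\lambda/\nu}\le e .$$
For $y<1$ we have $-\log E(y)=\int_0^y\frac{t\,dt}{1-t}\ge\frac{y^2}{2(1+|y|)}$. With $Y=\sqrt T|\lambda|$ it follows that
$$\log F(\lambda)\le-\alpha|\lambda|-\frac{Y^2}{2(1+Y)}\le\frac{1-L|\lambda|}2 .$$
Hence
$$G\le e^{3/2}(1+L|\lambda|)e^{-L|\lambda|/2}\le4e^{3/4}e^{-L|\lambda|/4},$$
and $4e^{3/4}<9$. ∎

## 3. Comparing $L$ with $\ell$

**Lemma 5.** *Suppose that $L(x)\to0$ as $x\to a$. Then $\ell$ is finite and, for $y<x$,*
$$T(x)=\frac2{m(x)}\int_a^x\ell^2\,dm,\qquad|\alpha(x)-\alpha(y)|\le\ell(x)\sqrt{\log\frac{m(x)}{m(y)}}. \tag{9}$$
*In particular,*
$$T\le2\ell^2,\qquad\text{and}\qquad\ell(y)\le L(x)\ \text{ if }m(x)=2m(y). \tag{10}$$

*Proof.* Near $z=0$, locally uniformly in $x$, we can expand
$$q:=\frac AB=\frac1{zm}-c_0-c_1z+O(z^2),\qquad\log F=\alpha z-\frac T2z^2+O(z^3).$$
With $w=v-c_0u$ we have $qu+v=\frac u{zm}+w-zc_1u+O(z^2)$. By (5),
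$$q'=-z\,(qu+v)\cdot(qu+v),\qquad B'/B=z\,u\cdot(qu+v).$$
Comparing coefficients gives
$$c_0'=\frac{2\,u\cdot w}m,\qquad c_1'=|w|^2-\frac{2c_1m'}m,\qquad\alpha'=u\cdot w,\qquad T'=2c_1m'.$$
Therefore $S=T/2+mc_1$ satisfies
$$S'=m|w|^2,\qquad(mT)'=2Sm'.$$
So $S$ is nondecreasing and $T=\frac2m\int_a^xS\,dm$. It follows that $S(a+)\le T(x)/2\le S(x)$. Since $T(a+)=0$, we get $S(a+)=0$, that is, $S(x)=\int_a^xm|w|^2$.

For $y<x$, the Cauchy–Schwarz inequality gives
$$|c_0(x)-c_0(y)|\le2S(x)^{1/2}\Big(\int_y^x\frac{dm}{m^3}\Big)^{1/2}\le\frac{\sqrt{2S(x)}}{m(y)} .$$
Letting first $y\to a$ and then $x\to a$, we find that $mc_0\to0$ at $a$. For real $t$, the equation for $c_0'$ gives
$$m|v-tu|^2=m|w|^2+\tfrac12\big(m^2(c_0-t)^2\big)' .$$
Thus $\int_a^xm|v-tu|^2=S+\frac12m^2(c_0-t)^2$, and so $S=\ell^2$.

This proves the first formula in (9). The second follows from $\alpha'=u\cdot w$ by Cauchy–Schwarz. Finally, (10) follows from (9) because $\ell$ is nondecreasing. ∎

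**Lemma 6.** *If $L(x)\to0$ as $x\to a$, then (3) holds for all large $r$.*

*Proof.* Let $x_r$ be the largest point with $\ell(x_r)=1/r$. Then $N(r)=1/m(x_r)$, and $x_r\to a$ as $r\to\infty$. Choose $x$ with $m(x)=2m(x_r)$. By (10), $L(x)\ge1/r$, so Lemma 4 gives
$$N(r)\le18\int e^{-|\lambda|/(4r)}d\rho=18\int_0^\infty R(4yr)e^{-y}dy .$$

For the other bound, we may assume that $\Lambda=\int_0^\infty N(10yr)e^{-y}dy$ is finite. Since $N$ is nondecreasing and unbounded, $\Lambda>e^{-y}N(10yr)$ for every $y>0$.

For large $r$, choose points $y_j$, $j\ge0$, with $m(y_j)=e^{-2^j}/\Lambda$. Then $m(y_j)<1/N(10\cdot2^jr)$, and hence $\ell(y_j)\le2^{-j}/(10r)$. Also $\log(m(y_j)/m(y_{j+1}))=2^j$. Using $\alpha(a+)=0$, (9) and (10), we obtain
$$L(y_0)\le\frac1{10r}\Big(\sqrt2+\sum_{j\ge0}2^{-j/2}\Big)<\frac1{2r}.$$
Lemma 4 now gives $R(r)\le e/m(y_0)=e^2\Lambda\le8\Lambda$. ∎

## 4. Proof of Theorem 1

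**Necessity.** Let $\Phi$ be tempered, so that $R(r)\le C(1+r)^p$ for some $p>0$. Lemma 4 gives $1/m\le C'(1+1/L)^p$. Since $m(a+)=0$, this forces $L=O(m^{1/p})$ near $a$. Thus Lemmas 5 and 6 apply, and (10) gives (2).

**Uniqueness.** Two tempered solutions differ by a zero-free real entire factor of order less than two, that is, by $Ce^{\beta z}$. This factor changes $\alpha$ by $\beta$. Both solutions have $\alpha(a+)=0$, so $\beta=0$.

**Sufficiency.** Assume (2), without loss of generality with $\delta<\frac12$. For large $j$ choose $x_j$ with $m(x_j)=2^{-j}$, and let $t_j$ be the minimizer in (1) at $x_j$. In $L^2((a,x_{j+1});m\,dx)$ the norm of $u$ is $2^{-j-1}/\sqrt2$. So the triangle inequality gives
$$|t_j-t_{j+1}|\,2^{-j-1}/\sqrt2\le2\ell(x_j).$$
Hence $t_j=O(2^{j(1-\delta)})$, and a second use of the triangle inequality gives
$$\int_a^xm|v|^2=O\big(m(x)^{2\delta}\big). \tag{11}$$

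Put $\omega=m^{1-\delta}$. Then $|u|^2/\omega$ is integrable near $a$. So is $\omega|v|^2$, as one sees by summing over the intervals $(x_{j+1},x_j)$ and using (11). Therefore
$$\eta(x)=\int_a^x\big(|u|^2/\omega+\omega|v|^2+|u||v|\big)<\infty .$$
Define $\phi_0=u$ and
$$\phi_{n+1}(x)=v(x)\int_a^xu\cdot\phi_n-u(x)\int_a^xv\cdot\phi_n . \tag{12}$$
Write $\phi_n=A_nu+B_nv$. Since $\omega$ is increasing, induction gives $|A_n|\le\eta^n/n!$ and $|B_n|\le\omega\eta^n/n!$. So $\Phi=\sum z^n\phi_n=Au+Bv$ is real entire of exponential type. It satisfies (5), which is equivalent to $\tau\Phi=z\Phi$.

The following estimates hold as $x\to a$, locally uniformly in $z$. We have $A=1+O(\eta)$ and
$$B=z\int_a^x\big(A|u|^2+B\,u\cdot v\big).$$
Taking the supremum of $|B|$ over $(a,x)$ and absorbing the last term gives $B=O(m)$. Substituting back gives $F=1+O(\eta)$.

By (11), $\Phi$ is square integrable near $a$. Also $W(\Phi,u)=B\to0$, so $\Phi$ satisfies the boundary condition at $a$ if there is one. It is nontrivial because $A\to1$. Thus $\Phi$ is a regular solution.

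Since $F\to1$, we have $L\to0$, and Lemma 6 gives (3). By (2), $N(r)=O(r^{1/\delta})$. Hence $R(r)=O(r^{1/\delta})$, and $\Phi$ is tempered.

**Parts (a) and (b).** For nondecreasing $f\ge0$ put $I(f)=\int_1^\infty f(r)r^{-p-1}dr$. Then $I(f(y\,\cdot))\le\max(1,y^p)I(f)$. By (3), $I(R)$ and $I(N)$ are therefore finite together. By Fubini's theorem, $I(R)<\infty$ is the left-hand condition in (a), and $I(N)<\infty$ is the right-hand one. Part (b) follows from (a) and (F2).

**Part (c).** Let $\{f,g\}=\{R,N\}$ with $f(2r)=O(f(r))$. Then there is an $n$ such that $f(yr)\le C(1+y)^nf(r)$ for large $r$. So (3) gives $g=O(f)$. The other half of (3) now gives, for $Y\ge1$,
$$f(r)\le Cg(10Yr)+Cf(r)\int_Y^\infty y^ne^{-y}dy .$$
Fix $Y$ so large that the last term can be absorbed. Then $f(10Yr)=O(f(r))=O(g(10Yr))$. ∎

## 5. Proof of Theorem 2

**Step 1: zero-energy solutions.** This is the classical Riccati argument of Perron and Hartman–Wintner. The matrix $JK$ has eigenvalues $\pm s$, with real unit eigenvectors $e_\pm$. In the variable $t=\log x$, the equation $\tau y=0$ becomes $\dot y=(JK+V(t))y$, where $\int_{t-1}^t\|V\|\to0$ as $t\to-\infty$.

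Write $y=y_+e_++y_-e_-$. The quotients $\zeta_1=y_-/y_+$ and $\zeta_2=y_+/y_-$ obey
$$\dot\zeta_1=-2s\zeta_1+p_1(t,\zeta_1),\qquad\dot\zeta_2=2s\zeta_2+p_2(t,\zeta_2),$$
where $p_1,p_2$ are quadratic polynomials with coefficients $O(\|V(t)\|)$. For $t_0$ sufficiently negative, each of the equations
$$\zeta_1(t)=\int_{-\infty}^te^{-2s(t-t')}p_1(t',\zeta_1)\,dt',\qquad\zeta_2(t)=-\int_t^{t_0}e^{-2s(t'-t)}p_2(t',\zeta_2)\,dt'$$
is solvable by contraction in the unit ball of $C_b(-\infty,t_0]$. Both solutions tend to $0$ at $-\infty$.

They yield two solutions $u,v$ of $\tau y=0$. After normalizing $W(v,u)=1$, we have
$$u/|u|\to e_+,\qquad|u|\,v\to e_-/W(e_-,e_+)\qquad(x\to0). \tag{13}$$
Moreover $\frac d{dt}\log u_+=s+O(\|V\|)$. Hence $|u|$ is regularly varying with index $s$, and $|u|\sim Cx^s$ if $P$ is integrable. Since $|v|\asymp1/|u|\to\infty$, only multiples of $u$ vanish at $0$.

**Step 2: the index.** Karamata's theorem gives $m\asymp x|u|^2$, so $m|v|^2\asymp x$. Also $|v-tu|\ge1/|u|$ for all real $t$, because $W(v-tu,u)=1$. Hence $\ell\asymp x$, and (2) holds. The integrand in (4) is comparable to $x^{2k}|u|^{-2}\,dx$. This proves (a).

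**Step 3: scaling.** We use the rescaling method of Kasahara and Bennewitz, as in [3]. For small $x$ and $y\le x$ we have $|u(y)|\le C|u(x)|$ and $|u(x)||v(x)|\le C$. So (12) gives
$$|\phi_n(x)|\le|u(x)|\,(C'x)^n/n!. \tag{14}$$
In particular $\Phi=u+O(x|u|)$.

Let $\Phi_0$ and $\rho_0$ be the tempered solution and the spectral measure for the potential $K/x$ on $(0,\infty)$, with $\Phi_0(0,x)=x^se_+$. By (13) and regular variation, as $r\to\infty$,
$$\frac{u(x/r)}{|u(1/r)|}\to x^se_+,\qquad|u(1/r)|\,v(x/r)\to\frac{x^{-s}e_-}{W(e_-,e_+)} .$$
Apply dominated convergence inductively in (12), and then sum the series using (14). This gives
$$\Phi(rz,1/r)/|u(1/r)|\to\Phi_0(z,1)\quad\text{locally uniformly in }z. \tag{15}$$

At any point $x$, the half-line Weyl functions $n_-=-\Phi_2/\Phi_1$ and $n_+=\Psi_2/\Psi_1$ are Herglotz functions. So is
$$g(z,x)=\frac{n_+n_--1}{n_++n_-}=\Psi\cdot\Phi=\Theta\cdot\Phi+M\,\Phi\cdot\Phi .$$
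By Stieltjes inversion, its measure is $|\Phi(\lambda,x)|^2d\rho(\lambda)$.

We use two standard facts.

* Pointwise convergence of Herglotz functions implies vague convergence of their measures.
* If potentials on intervals exhausting a half-line converge in $L^1_{\rm loc}$, then their Weyl functions converge. Indeed, the Weyl discs for each compact interval converge, and the limiting discs shrink to a point because an infinite endpoint is limit point.

Now $r^{-1}Q(x/r)\to K/x$ in $L^1_{\rm loc}[1,\infty)$. This handles $n_+$, and (15) handles $n_-$. Hence $g(rz,1/r)\to g_0(z,1)$, where $g_0$ is the function $g$ of the model. Passing to measures and using (15) again, we obtain
$$r^{-1}|u(1/r)|^2\,\rho(r\,\cdot)\to\rho_0\quad\text{vaguely}. \tag{16}$$

**Step 4: the model.** Its spectral representation is known (see, for example, [7]). We compute it in our normalization. By (12), we can write
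$$\Phi_{0,1}\pm i\Phi_{0,2}=x^se^{-izx}f_\pm(\xi),\qquad\xi=2izx,$$
with $f_\pm$ entire and $|f_\pm(0)|=1$. With $\mathcal D=\xi\,d/d\xi$, the differential equation becomes
$$(\mathcal D+s-i\gamma)f_+=(i\mu-\kappa)f_-,\qquad(\mathcal D+s+i\gamma-\xi)f_-=-(i\mu+\kappa)f_+ .$$
Hence $\mathcal D(\mathcal D+2s)f_+=\xi(\mathcal D+s-i\gamma)f_+$. This is Kummer's equation, so $f_+=f_+(0)\,{}_1F_1(s-i\gamma;2s+1;\xi)$. Its large-argument asymptotics [11, §13.7] give
$$\lim_{x\to\infty}|\Phi_0(\lambda,x)|^2=\frac{\Gamma(2s+1)^2\,e^{\pm\pi\gamma}}{|\Gamma(s+1+i\gamma)|^2\,|2\lambda|^{2s}}\qquad(\pm\lambda>0), \tag{17}$$
locally uniformly in $\lambda\neq0$.

As $x\to\infty$, the translated potentials $K/(x+\cdot)$ tend to $0$ in $L^1_{\rm loc}(\mathbb R)$. So $n_\pm\to i$ and $g_0(z,x)\to i$. Thus $|\Phi_0(\lambda,x)|^2d\rho_0\to d\lambda/\pi$ vaguely. It follows that on $\mathbb R\setminus\{0\}$ the measure $\pi\rho_0$ has the reciprocal of (17) as its density. There is no atom at $0$, since $x^s\notin L^2(0,\infty)$. Evaluating (16) on $\pm[0,1]$ proves (b). ∎

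## 6. Proof of Theorem 3

Consider $Jy'=zHy$, which is the equation of [6] with $z$ replaced by $-z$. In this section put $f\cdot g=f^THg$, $|f|^2=f\cdot\bar f$, $u=(0,1)^T$ and $v=(1,0)^T$. The system is then exactly (5).

An interval is *indivisible* if $H=h(x)\xi\xi^T$ on it, with $\xi$ a constant unit vector. The space $L^2(H)$ consists of those $f$ with $\int|f|^2<\infty$ for which $\xi^Tf$ is constant on every indivisible interval.

Our assumptions give $\int_ah_{11}=\infty$, and hence $\ell>0$. They also imply that no interval $(a,x)$ is indivisible, since otherwise $0<m<\infty$ would make $H$ integrable near $a$.

**Suppose that $H\in\mathbb H$.** We use the following results of [6, Sections 4 and 5].

* There is a real entire solution $\Phi$, of exponential type $\int_a^x\sqrt{\det H}<\infty$, which is square integrable near $a$ and tends to $u$ as $x\to a$.
* The transform $f\mapsto\int\Phi(\lambda)\cdot f$ is unitary from $L^2(H)$ onto $L^2(\rho)$, where $\rho$ is the spectral measure of $H$.
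* The number $\Delta(H)\ge1$ is the least $k$ with $\int(1+\lambda^2)^{-k-1}d\rho<\infty$.

Identity (6) holds because $\Phi\to u$. Also $\int_a^x|\Phi(z)|^2>0$, since otherwise $\Phi(z)\equiv u$ on $(a,x)$ and $m(x)=0$. So $F,\alpha,T,L$ are defined as before. To prove Lemma 4 for $x$ near $a$, two points need attention.

*Orthogonality.* The functions $f_\zeta$ lie in $L^2(H)$ unless $x$ is inside a maximal indivisible interval $I$. For $x$ near $a$, such an $I$ is compactly contained in $(a,b)$. On $I$ each $\xi^T\Phi(z)$ is constant, and $\xi^Tf_\zeta=(\xi^Tu)1_{(a,x)}$ does not depend on $\zeta$.

Replace $\xi^Tf_\zeta$ on $I$ by its mean with respect to $h\,dx$. This produces an element of $L^2(H)$ with the same transform, and it lowers all inner products of the $f_\zeta$ by one constant $\beta\ge0$. So the right-hand sides in (7) become $m-\beta$ and $-\beta$. By (8),
$$\int F^2d\rho\le\frac1m,\qquad\int G\,d\rho=\frac{m+L\nu\beta}{m^2}\ge\frac1m .$$
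These inequalities are all that the proof of Lemma 4 needs from (7).

*Zeros.* The proof also needs a zero $\lambda_n$ with $\alpha\lambda_n\le0$. If $\det H>0$ on a subset of $(a,x)$ of positive measure, the argument with $\vartheta$ gives zeros of both signs.

Otherwise $F$ has exponential type zero. It is nonconstant because $\int F^2d\rho<\infty=\rho(\mathbb R)$, so it has zeros. If they all have the same sign, Lindelöf's theorem gives $\sum1/|\lambda_n|<\infty$, and type zero forces $F=\prod(1-z/\lambda_n)$. Then $\alpha=-\sum1/\lambda_n$ has the opposite sign to the zeros, as required.

Thus Lemma 4 holds near $a$. The proofs of Lemmas 5 and 6, of necessity, and of parts (a) and (c) now apply unchanged. They give (2), (3), (a) and (c). Part (a) and the third result quoted above show that $\Delta(H)$ equals (4).

**Conversely, assume (2)** with $\delta<\frac12$. The proof of (11) applies unchanged, so $\int_amh_{11}<\infty$. It remains to verify (Δ). Put $\psi_0=v$ and
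$$\psi_{k+1}(x)=v\int_a^xu\cdot\psi_k+u\int_x^{b_0}v\cdot\psi_k .$$
Let $\|f\|_j^2=\int_{x_{j+1}}^{x_j}|f|^2$, where $m(x_j)=2^{-j}$. Then $\|u\|_j=O(2^{-j/2})$, and (11) gives $\|v\|_j=O(2^{j(1/2-\delta)})$.

Suppose that $\|\psi_k\|_j=O(2^{j\beta})$ with $0\le\beta<\frac12$. On $(x_{j+1},x_j)$ the two integrals defining $\psi_{k+1}$ are then $O(2^{j(\beta-1/2)})$ and $O(2^{j(\beta+1/2-\delta)})$. Hence $\|\psi_{k+1}\|_j=O(2^{j(\beta-\delta)})$. After finitely many steps the exponent is negative, so some $\psi_n$ is square integrable near $a$.

We have $\psi_{k+1}'=-JH\psi_k$ and $\psi_{k+1}(b_0)\in\mathbb Rv$. Hence $\psi_n$ lies in the span of $X_0,\dots,X_n$, and $\xi^T\psi_n$ is constant on indivisible intervals. Thus $\psi_n\in L^2(H|_{(a,b_0)})$.

Finally we show that this element is nonzero. Suppose that $H\psi_{k+1}=0$ almost everywhere on $(a,b_0)$. On an interval where $\psi_{k+1}\ne0$, its derivative $-JH\psi_k$ is parallel to $\psi_{k+1}$. So its direction is constant there, and the interval is indivisible. Consequently the zeros of $\psi_{k+1}$ accumulate at $a$.

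The Wronskian $W(\psi_{k+1},\psi_k)$ vanishes at these zeros and at $b_0$, and its derivative is $|\psi_k|^2$. Hence $H\psi_k=0$ almost everywhere on $(a,b_0)$. By descending induction, $H\psi_n=0$ would imply $Hv=0$, contradicting $\int_ah_{11}=\infty$. So (Δ) holds. ∎
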